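\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage{geometry}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fRs}{\mathfrak{R}_{\mathrm{s}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\ext}{{\mathrm{ext}}}
\newcommand{\aff}{{\mathrm{aff}}}
\newcommand{\res}{{\mathrm{res}}}
\newcommand{\unip}{{\mathrm{u}}}
\newcommand{\WS}{W_\ext^S}
\newcommand{\Wres}{W_\ext^\res}
\newcommand{\AWS}{{}^A W_\ext^S}
\newcommand{\AWres}{{}^A W_\ext^\res}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
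\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Psph}{\mathsf{P}_{\mathrm{sph}}}
\newcommand{\Dsph}{\mathsf{D}_{\mathrm{sph}}}
\newcommand{\Db}{D^{\mathrm{b}}}
\newcommand{\coH}{\mathsf{H}}
\newcommand{\LGr}{\mathsf{L}}
\newcommand{\DFl}{\mathscr{D}}
\newcommand{\NFl}{\mathscr{N}}
\newcommand{\LFl}{\mathscr{L}}
\newcommand{\ubk}{\underline{\bk}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hgt}{ht}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

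\title{Extensions and the geometric Steinberg formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geometric Steinberg formula of Achar--Riche attaches to each restricted element of the extended affine Weyl group a fully faithful functor from the Satake category to a category of Whittaker-type perverse sheaves on the affine Grassmannian. We prove that the image of this functor is always a Serre subcategory, in every characteristic; for minimal elements this was conjectured by Achar--Riche. We also show that the functor is split injective on all $\Ext$-groups, determine when it is bijective on $\Ext^2$, and extend the formula to the lowest two-sided cell of the affine flag variety.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Overview}

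This paper is about extensions between the simple perverse sheaves that appear in the geometric Steinberg formula of Achar--Riche~\cite{ar1}. That formula comes with a family of fully faithful functors out of the Satake category, one for each ``restricted'' simple perverse sheaf on the affine Grassmannian. Our main result is that the image of each of these functors is closed under extensions. This proves the conjecture of~\cite{ar1} on partially Whittaker models for the Satake category, and shows that its minimality hypothesis is unnecessary. In view of the Finkelberg--Mirkovi\'c conjecture, the result is a geometric form of the absence of self-extensions for simple modules over a Frobenius kernel.

\subsection{The Achar--Riche conjecture}
\label{ss:intro-conj}

We work in the setting of~\cite{ar1}. Let $G$ be a connected reductive group over an algebraically closed field $\F$ of characteristic $p>0$, whose scheme-theoretic center is a torus. Fix a maximal torus and a Borel subgroup $T \subset B$, and set $\bY=X_*(T)$. The coefficient field $\bk$ is a finite extension or an algebraic closure of $\F_l$ or $\mathbb{Q}_l$, containing a nontrivial $p$-th root of unity. Here $l$ is any prime different from $p$.

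Let $\Psph$ be the category of $\cL^+G$-equivariant $\bk$-perverse sheaves on $\Gr=\cL G/\cL^+G$, with its convolution product $\star$. By~\cite{mv} it is equivalent to the category of finite-dimensional representations of the dual group $G^\vee_\bk$. Its simple objects $\IC^\mu$ are labeled by the set $\bY_+$ of dominant coweights.

Let $W$ be the Weyl group, $w_\circ$ its longest element, and $W_\ext=W \ltimes \bY$. Let $S \subset S_\aff$ be the finite and affine simple reflections, and $\Omega \subset W_\ext$ the subgroup of elements of length $0$. A subset $A \subset S_\aff$ is \emph{finitary} if it generates a finite group $W_A$. It then determines a category $\sP^A$ of perverse sheaves on $\Gr$ subject to a Whittaker condition along $A$, on which $\Psph$ acts by exact functors. For $A=\varnothing$ one obtains the perverse sheaves constructible along Iwahori orbits, and for $A=S$ the Iwahori--Whittaker category of~\cite{bgmrr}. The simple objects $\LGr^A_w$ of $\sP^A$ are labeled by a subset $\AWS \subset W_\ext$. Every label can be written as $yt_{w_\circ(\mu)}$, where $\mu \in \bY_+$ and $y$ lies in the set $\AWres$ of \emph{restricted} labels.

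\begin{thm}[{\cite[Theorems~4.1 and~4.3]{ar1}}]
\label{thm:AR}
For $y \in \AWres$, the functor
\[
\Phi_{y,A} := \LGr^A_y \star (-) : \Psph \to \sP^A
\]
is fully faithful, and sends $\IC^\mu$ to $\LGr^A_{yt_{w_\circ(\mu)}}$ for all $\mu \in \bY_+$.
\end{thm}

For coefficients of characteristic $0$, this formula for simple objects goes back to~\cite{abbgm}.

Let $\sC_{y,A} \subset \sP^A$ be the Serre subcategory generated by the objects $\LGr^A_{yt_{w_\circ(\mu)}}$ for $\mu \in \bY_+$. Achar and Riche conjectured that $\Phi_{y,A}$ is an equivalence onto $\sC_{y,A}$ whenever $y$ is minimal in $\AWS$ for the Bruhat order~\cite[Conjecture~4.11]{ar1}. They observed that this holds for $(A,y)=(\varnothing,e)$ by~\cite{mv}, for $A=S$ by~\cite{bgmrr}, and in characteristic $0$ by parity considerations. Their dimension estimates also cover the case where the maximal element of $W_Ay$ is restricted, and they show by an example that these estimates fail in general.

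\subsection{Main results}

Our first theorem gives the conclusion of the conjecture for all restricted labels.

\begin{thm}
\label{thm:serre}
For any finitary $A \subset S_\aff$ and any $y \in \AWres$, the functor
\[
\Phi_{y,A} : \Psph \to \sC_{y,A}
\]
is an equivalence of categories.
\end{thm}

In particular, $\Ext^1_{\sP^A}(\LGr^A_{yt_{w_\circ(\lambda)}},\LGr^A_{yt_{w_\circ(\mu)}})$ is the $\Ext^1$-group between the simple $G^\vee_\bk$-modules of highest weights $\lambda$ and $\mu$. More generally, for $\cF,\cG \in \Psph$ consider the maps
\begin{equation}
\label{eqn:ext-map}
\Ext^n_{\Psph}(\cF,\cG) \to \Ext^n_{\sP^A}(\LGr^A_y \star \cF, \LGr^A_y \star \cG).
\end{equation}
They are bijective for $n=0$ by Theorem~\ref{thm:AR} and for $n=1$ by Theorem~\ref{thm:serre}. This range of degrees is optimal, except when $A$ is conjugate to $S$ under $\Omega$.

\begin{thm}
\label{thm:higher}
Let $A \subset S_\aff$ be finitary and let $y \in \AWres$.
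\begin{enumerate}
\item
\label{it:split}
For every $n$, the map~\eqref{eqn:ext-map} has a left inverse which is natural in $\cF$ and $\cG$.
\item
\label{it:sharp}
The following conditions are equivalent:
\begin{itemize}
\item[(a)] the map~\eqref{eqn:ext-map} is bijective for $n=2$ and all $\cF,\cG$;
\item[(b)] the functor $\Phi_{y,A} : \Psph \to \sP^A$ is an equivalence;
\item[(c)] $A=\omega S \omega^{-1}$ for some $\omega \in \Omega$.
\end{itemize}
\end{enumerate}
\end{thm}

Finally we pass to the affine flag variety $\Fl$, which carries an analogous category $\sP^A_\Fl$ with simple objects $\LFl^A_w$. We omit $A$ from the notation for objects and labels when $A=\varnothing$. For $x \in \Wres$ the perverse sheaf $\LFl_{w_\circ x^{-1}}$ is $\cL^+G$-equivariant, so that $\Psi_x:=(-) \star \LFl_{w_\circ x^{-1}}$ is a functor from complexes on $\Gr$ to complexes on $\Fl$. For $x=e$ it is the shifted pullback along $\Fl \to \Gr$.

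\begin{thm}
\label{thm:flag}
Let $A \subset S_\aff$ be finitary and let $x \in \Wres$. Then $\Psi_x$ induces an equivalence from $\sP^A$ to a Serre subcategory of $\sP^A_\Fl$, which sends $\LGr^A_w$ to $\LFl^A_{ww_\circ x^{-1}}$. Consequently, for $y \in \AWres$ the functor $\Psi_x \circ \Phi_{y,A}$ identifies $\Psph$ with a Serre subcategory of $\sP^A_\Fl$, and
\begin{equation}
\label{eqn:two-sided}
\LGr^A_y \star \IC^\mu \star \LFl_{w_\circ x^{-1}} \cong \LFl^A_{y t_{w_\circ(\mu)} w_\circ x^{-1}} \qquad \text{for all $\mu \in \bY_+$.}
\end{equation}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item
Bezrukavnikov--Riche~\cite{br} have proved the Finkelberg--Mirkovi\'c conjecture when $l$ exceeds the Coxeter number (with $l \neq 19$ in type $E_7$ and $l \neq 31$ in type $E_8$). Under these assumptions, the case $A=\varnothing$ of Theorem~\ref{thm:serre} can be deduced from Andersen's theorem on self-extensions for Frobenius kernels, see~\cite{andersen} or~\cite[\S II.12.9]{jantzen}. Andersen's theorem has exceptions in characteristic $2$, whereas Theorem~\ref{thm:serre} has none. Our proofs use neither of these results.
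\item
The proof of Theorem~\ref{thm:higher}\eqref{it:split} is modeled on the classical use of the Steinberg module to show that the Frobenius twist is injective on $\Ext$-groups~\cite[Chap.~II.10]{jantzen}. It relies on wall-crossing functors, which are used in a related way in~\cite{ar2}.
\item
For $A=\varnothing$, the labels in~\eqref{eqn:two-sided} exhaust the lowest two-sided cell of $W_\ext$, see~\cite{shi}. In characteristic $0$, formula~\eqref{eqn:two-sided} for $A=\varnothing$ amounts to the known factorization of Kazhdan--Lusztig basis elements in this cell, see~\cite{xi,blasiak}.
\end{enumerate}
\end{rmk}

The proof of Theorem~\ref{thm:serre} rests on the vanishing of a compactly supported cohomology group on an affine space in $\Gr$. The Whittaker character on this space is a sum of terms indexed by $A$, each attached to a positive root. When all these roots are simple, the space embeds in the one studied in~\cite{bgmrr}, compatibly with the characters, and we deduce the vanishing from that case. The other roots are handled by a new dimension estimate for convolution fibers. It is obtained from straightening rules in the affine Hecke algebra, of the kind used by Leclerc--Thibon~\cite{lt} and Lanini--Ram~\cite{lr} in their work on the Steinberg formula in Fock spaces.

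\subsection{Contents}

Section~\ref{sec:comb} contains the combinatorial preliminaries, and Section~\ref{sec:sheaves} the geometric ones. Theorems~\ref{thm:serre}, \ref{thm:higher} and~\ref{thm:flag} are proved in Sections~\ref{sec:ext1}, \ref{sec:higher} and~\ref{sec:flag} respectively.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Combinatorics of alcoves and of the Hecke algebra}
\label{sec:comb}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Separating hyperplanes}

Let $\fRs \subset \fR_+ \subset \fR$ be the simple roots, the positive roots and the roots, with $B$ taken to be the negative Borel subgroup. Let $\rho$ be the half-sum of $\fR_+$. Our assumption on the center provides $\varsigma \in \bY$ such that $\la \beta,\varsigma \ra$ is the height $\hgt(\beta)$ for all $\beta \in \fR_+$. We write $\mu^*=-w_\circ(\mu)$ for $\mu \in \bY$. For $w \in W_\ext$ we denote by $\ell(w)$ its length and by $\bar w$ its image in $W$. Let $W_\aff=W \ltimes \Z\fR^\vee$.

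The group $W_\ext$ acts on $V=\bY \otimes_\Z \mathbb{R}$, with $t_\lambda$ acting by translation by $\lambda$. We identify a pair $(\beta,n) \in \fR_+ \times \Z$ with the hyperplane where $\beta=n$. Let $\fA_e$ be the alcove on which $0<\beta<1$ for all $\beta \in \fR_+$. Set $\fA_w=w^{-1}(\fA_e)$, and let $\sH(w)$ be the set of hyperplanes separating $\fA_w$ from $\fA_e$. The number of hyperplanes separating $\fA_w$ from $\fA_{w'}$ is $\ell(w'w^{-1})$. Hence
\begin{equation}
\label{eqn:lengths-add}
\sH(w) \subset \sH(w') \quad \Longleftrightarrow \quad \ell(w')=\ell(w'w^{-1})+\ell(w).
\end{equation}

We recall some facts from~\cite[\S 2]{ar1}. The set $\WS$ of elements $w$ which are minimal in $wW$ consists of those for which $\fA_w$ lies in the dominant cone. Equivalently, $n>0$ for all $(\beta,n) \in \sH(w)$. The subset $\Wres$ is defined by requiring that $0<\alpha<1$ on $\fA_w$ for all $\alpha \in \fRs$. For $w \in \WS$ and $\lambda \in -\bY_+$ we have $\ell(wt_\lambda)=\ell(w)+\ell(t_\lambda)$.

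For $A$ finitary, let $w_A$ be the longest element of $W_A$. The set $\AWS$ consists of the elements $w$ such that $vw \in \WS$ and $\ell(vw)=\ell(v)+\ell(w)$ for all $v \in W_A$, and $\AWres=\AWS \cap \Wres$. We have ${}^S\WS=\{t_{\varsigma+\mu}w_\circ : \mu \in \bY_+\}$. We set
\[
y_\circ := t_\varsigma w_\circ \in {}^S\Wres.
\]
Then $y_\circ(\varsigma^*)=0$, and $\fA_{y_\circ}=\varsigma^*-\fA_e$.

\begin{lem}
\label{lem:basic}
\begin{enumerate}
\item
\label{it:linear-part}
If $y \in \Wres$ and $w \in \WS$ satisfy $\bar w=\bar y$, then $w=yt_\lambda$ with $\lambda \in -\bY_+$. In particular $\ell(w) \geq \ell(y)$.
\item
\label{it:two-sided-length}
For $w,x \in \WS$ we have $\ell(ww_\circ x^{-1})=\ell(w)+\ell(w_\circ)+\ell(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
In~\eqref{it:linear-part} we can write $w=yt_\lambda$ with $\lambda \in \bY$, and then $\fA_w=\fA_y-\lambda$. A simple root is $<1$ on $\fA_y$ and $>0$ on $\fA_w$, so it is $\leq 0$ on $\lambda$. In~\eqref{it:two-sided-length}, the alcove $\fA_{xw_\circ}$ lies in the antidominant cone, so $\sH(w)$ and $\sH(xw_\circ)$ are disjoint. Thus $\fA_w$ and $\fA_{xw_\circ}$ are separated by $\ell(w)+\ell(xw_\circ)$ hyperplanes.
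\end{proof}

\subsection{The walls attached to a restricted element}
\label{ss:walls}

Fix a finitary subset $A$ and $y \in \AWres$. For $s \in S_\aff$ let $a_s$ be the corresponding simple affine root, viewed as an affine function on $V$ which is positive on $\fA_e$. Choose a point $f$ in the closure of $\fA_y$ such that $a_s(y(f))=0$ exactly when $s \in A$. The stabilizer of $f$ in $W_\aff$ is $y^{-1}W_Ay$, and the alcoves whose closure contains $f$ are the $\fA_{vy}$ with $v \in W_A$. These all lie in the dominant cone, and $y$ is restricted, so
\[
0 < \la \alpha,f \ra \leq 1 \qquad \text{for all $\alpha \in \fRs$.}
\]
The hyperplanes separating $\fA_y$ from $\fA_{w_Ay}$ are those containing $f$, and $\sH(y) \subset \sH(w_Ay)$ by~\eqref{eqn:lengths-add}. Therefore
\begin{equation}
\label{eqn:H-y}
\sH(y)=\{(\beta,n) : 0<n<\la \beta,f \ra\}, \qquad \sH(w_Ay)=\{(\beta,n) : 0<n \leq \la \beta,f \ra\}.
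\end{equation}
For $(A,y)=(S,y_\circ)$ one can take $f=\varsigma^*$. In general $\la \beta,f \ra \leq \hgt(\beta)$, whence
\begin{equation}
\label{eqn:H-inclusion}
\sH(w_Ay) \subset \sH(w_\circ y_\circ).
\end{equation}

For $s \in A$, the affine root $a_s \circ y$ vanishes at $f$ and is positive on $\fA_y$, hence on $\fA_e$. So
\[
a_s \circ y = n_s-\beta_s \qquad \text{with $\beta_s \in \fR_+$ and $n_s=\la \beta_s,f \ra>0$.}
\]
We set
\[
A_y := \{s \in A \mid \beta_s \in \fRs\}.
\]
If $s \in A_y$ then $n_s=1$.

\begin{lem}
\label{lem:walls}
\begin{enumerate}
\item
\label{it:walls-1}
For $\alpha \in \fRs$, we have $\la \alpha,f \ra=1$ if and only if $\alpha=\beta_s$ for some $s \in A_y$.
\item
\label{it:walls-2}
If $v \in W_A \smallsetminus W_{A_y}$, then $\ell(\overline{y^{-1}vy}) \geq 2$.
\item
\label{it:walls-3}
If $\la \alpha,f \ra=1$ for all $\alpha \in \fRs$, then $A=\omega S \omega^{-1}$ for some $\omega \in \Omega$.
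\end{enumerate}
\end{lem}

\begin{proof}
\eqref{it:walls-1} Suppose that $\la \alpha,f \ra=1$. Then $(1-\alpha) \circ y^{-1}$ is a positive affine root vanishing at $y(f)$, so it equals $\sum_{s \in A} m_s a_s$ with $m_s \in \Z_{\geq 0}$. Hence $\alpha=\sum_{s \in A} m_s\beta_s$. Since $\alpha$ is simple, it is one of the $\beta_s$. The converse was noted above.

\eqref{it:walls-2} The element $g=y^{-1}vy \in W_\aff$ fixes $f$, so it is determined by $\bar g$, and $f-\bar g(f) \in \Z\fR^\vee$. If $\bar g=e$ then $v=e$. If $\bar g=s_\alpha$ with $\alpha \in \fRs$, then $\la \alpha,f \ra$ is an integer, hence equal to $1$. By~\eqref{it:walls-1} we have $\alpha=\beta_s$ with $s \in A_y$, and then $v=s$.

\eqref{it:walls-3} By~\eqref{eqn:H-y} we have $\sH(y)=\sH(y_\circ)$, so $\omega=yy_\circ^{-1}$ has length $0$. The points $f$ and $\varsigma^*$ have the same stabilizer in $W_\aff$. This means that $W_A=\omega W \omega^{-1}$, and so $A=\omega S\omega^{-1}$.
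\end{proof}

The next lemma will only be used in Section~\ref{sec:higher}. For $A=\varnothing$ it is contained in~\cite[\S 2.3]{ar2}.

\begin{lem}
\label{lem:to-Steinberg}
There exist $y_1 \in W_Ay$ and $x \in W_\ext$ such that
\[
xy_1=y_\circ, \quad \ell(xy_1)=\ell(x)+\ell(y_1), \quad xw_Ay \in Wy_\circ, \quad \ell(xw_Ay)=\ell(x)+\ell(w_Ay).
\]
\end{lem}

\begin{proof}
Let $\sH_0$ be the set of hyperplanes containing both $f$ and $\varsigma^*$. Let $y_1 \in W_Ay$ be the element such that $\fA_{y_1}$ contains $f+\varepsilon(\varsigma^*-f)-\varepsilon^2\varsigma^*$ for small $\varepsilon>0$. Since $\la \beta,f \ra \leq \hgt(\beta)$, we have
\[
\sH(y_1)=\sH(w_Ay) \smallsetminus \sH_0 \subset \sH(y_\circ).
\]
So $x=y_\circ y_1^{-1}$ has the first two properties, by~\eqref{eqn:lengths-add}.

The alcoves $\fA_{y_1}$ and $\fA_{w_Ay}$ are separated exactly by $\sH_0$. Hence $g=y_1^{-1}w_Ay$ is a product of reflections in hyperplanes of $\sH_0$. In particular $g$ permutes $\sH_0$ and fixes $\varsigma^*$. So $u=y_\circ g y_\circ^{-1}$ lies in $W$, and $xw_Ay=y_\circ g=uy_\circ$.

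No hyperplane of $\sH_0$ separates $\fA_{y_\circ}$ from $\fA_{y_1}$. Applying $g^{-1}$, none separates $\fA_{uy_\circ}$ from $\fA_{w_Ay}$. Thus all of them separate $\fA_{y_\circ}$ from $\fA_{uy_\circ}$, and $\ell(u) \geq \#\sH_0$. Finally
\[
\ell(xw_Ay)=\ell(u)+\ell(y_\circ) \geq \#\sH_0+\ell(x)+\ell(y_1)=\ell(x)+\ell(w_Ay). \qedhere
\]
\end{proof}

\subsection{A computation in the spherical module}
\label{ss:hecke}

Let $\mathcal{H}$ be the Hecke algebra of $W_\ext$ over $\Z[\sv^{\pm 1}]$, with standard basis $(H_w)$ and relations $(H_s-\sv^{-1})(H_s+\sv)=0$. Let $\cM$ be the left $\mathcal{H}$-module generated by an element $M_e$ subject to $H_sM_e=\sv^{-1}M_e$ for $s \in S$. The elements $M_w=H_wM_e$ with $w \in \WS$ form a basis of $\cM$. For $\mu \in \bY_+$ and $u \in W$ we set
\[
\phi_\mu := \sum_{w \in \WS \cap Wt_\mu W} \sv^{\la 2\rho,\mu \ra-\ell(w)} M_w, \qquad
\cM_u := \bigoplus_{w \in \WS} \sv^{\ell(u^{-1}\bar w)} \Z[\sv] \, M_w.
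\]
Note that $\sv\cM_{us} \subset \cM_u$ for $s \in S$.

\begin{prop}
\label{prop:hecke}
For any $x \in \WS$ and $\mu \in \bY_+$ we have $H_x\phi_\mu \in \cM_{\bar x}$.
\end{prop}

\begin{proof}
Let $(\theta_\nu)_{\nu \in \bY}$ be the Bernstein elements, normalized by $\theta_{\nu+\nu'}=\theta_\nu\theta_{\nu'}$ and $\theta_\nu=H_{t_\nu}$ for $\nu \in -\bY_+$. For $\alpha \in \fRs$ and $s=s_\alpha$, the Bernstein relation (see e.g.~\cite[\S 3]{lusztig}) reads, in this normalization,
\begin{equation}
\label{eqn:bernstein}
\theta_\nu H_s=H_s\theta_{s\nu}+(\sv^{-1}-\sv)D_\nu, \qquad \text{where } D_\nu=\frac{\theta_\nu-\theta_{s\nu}}{1-\theta_{\alpha^\vee}}.
\end{equation}
For $u \in W$ and $\nu \in \bY$ set
\[
\overline{H}_u=(H_{u^{-1}})^{-1}, \qquad N_{u,\nu}=\overline{H}_u\theta_\nu M_e, \qquad \cN_u=\sum_{\nu \in \bY} \Z[\sv] N_{u,\nu}.
\]
The alcove description of $\WS$ shows that $ut_\nu \in \WS$ if and only if $\la \alpha,\nu \ra \leq 0$ for all $\alpha \in \fRs$, with strict inequality whenever $us_\alpha<u$. In that case $\ell(ut_\nu)=\ell(t_\nu)-\ell(u)$, so that
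\begin{equation}
\label{eqn:N=M}
H_{ut_\nu}=\overline{H}_u\theta_\nu \quad \text{and} \quad M_{ut_\nu}=N_{u,\nu}.
\end{equation}
The product $\overline{H}_uH_s$ equals $\overline{H}_{us}$ if $us<u$, and $\overline{H}_{us}+(\sv^{-1}-\sv)\overline{H}_u$ if $us>u$. Applying~\eqref{eqn:bernstein} to $M_e$ and multiplying by $\sv\overline{H}_u$, we obtain
\begin{equation}
\label{eqn:straightening}
N_{u,\nu}=\sv N_{us,s\nu}+
\begin{cases}
(1-\sv^2) \, \overline{H}_u D_\nu M_e & \text{if $us<u$;} \\
(1-\sv^2) \, \overline{H}_u (D_\nu+\theta_{s\nu}) M_e & \text{if $us>u$.}
\end{cases}
\end{equation}

This shows first that $\sv\cN_{us} \subset \cN_u$, and hence that $\sv^{\ell(u)}\cN_u \subset \cN_e$. By~\eqref{eqn:N=M}, $\phi_\mu$ is the sum of the elements $\sv^{\ell(u)}N_{u,w_\circ(\mu)}$ over those $u$ for which $ut_{w_\circ(\mu)} \in \WS$. So $\phi_\mu \in \cN_e$. Using~\eqref{eqn:N=M} for $x$, we get $H_x\phi_\mu \in \cN_{\bar x}$.

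It remains to prove that $N_{u,\nu} \in \cM_u$ for all $(u,\nu)$. We may let $\nu$ vary in a finite $W$-stable set which contains the $\alpha^\vee$-string from $\nu$ to $s_\alpha\nu$ whenever it contains $\nu$. We argue by induction on $(\la \rho,\nu \ra,\ell(u))$, ordered lexicographically. If $ut_\nu \in \WS$, the claim follows from~\eqref{eqn:N=M}. Otherwise there is $\alpha \in \fRs$ such that, with $s=s_\alpha$ and $n=\la \alpha,\nu \ra$, either $n>0$, or $n=0$ and $us<u$. Then $D_\nu=-\sum_{j=1}^n \theta_{\nu-j\alpha^\vee}$. So~\eqref{eqn:straightening} expresses $N_{u,\nu}$ as $\sv N_{us,s\nu}$ plus a $\Z[\sv]$-linear combination of the $N_{u,\nu-j\alpha^\vee}$ with $1 \leq j \leq n$. The induction hypothesis applies to all these terms, and $\sv\cM_{us} \subset \cM_u$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Whittaker-type perverse sheaves and convolution}
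\label{sec:sheaves}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Categories of sheaves}
\label{ss:categories}

The material in this subsection is taken from~\cite[\S 3 and \S\S 4.1--4.2]{ar1}. Let $I \subset \cL^+G$ be the Iwahori subgroup determined by $B$, let $I_\unip$ be its pro-unipotent radical, and set $\Fl=\cL G/I$. We write $z$ for the loop variable, $\dot w \in \cL G$ for the lift of $w \in W_\ext$, and $L_\lambda \in \Gr$ for the image of $z^\lambda$. An affine root $a=\gamma-n$ has a root subgroup $U_a=u_\gamma(\F z^n)$. It lies in $I_\unip$ if and only if $a<0$ on $\fA_e$, and $\dot w^{-1}U_a\dot w=U_{a \circ w}$.

For $A$ finitary, let $P_A \supset I$ be the associated parahoric subgroup. The group $I^A_\unip=\dot w_AI_\unip\dot w_A^{-1}$ has an additive character $\psi_A$, which is linear and nonzero on $U_{a_s}$ for $s \in A$ and is trivial on the other root subgroups. Let $\cX_A$ be the pullback under $\psi_A$ of the Artin--Schreier local system $\mathrm{AS}$. We denote by $\sD^A$ the $(I^A_\unip,\cX_A)$-equivariant derived category of $\Gr$. Its perverse heart is $\sP^A$.

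The category $\sP^A$ is a highest weight category for the Bruhat order on $\AWS$. Its standard and costandard objects $\Delta^A_w$ and $\nabla^A_w$ are the $!$- and $*$-extensions of a shifted rank-one local system on $\Gr^A_w=I^A_\unip\dot wL_0$, an affine space of dimension $\ell(w_Aw)$. For $\cG \in \sD^A$, adjunction gives
\begin{equation}
\label{eqn:hom-stalk}
\Hom(\cG,\nabla^A_w[i]) \cong \coH^{-\ell(w_Aw)-i}(\cG_{\dot wL_0})^*.
\end{equation}
In particular $\Hom(\Delta^A_w,\nabla^A_{w'}[i])=0$ for $i \neq 0$. As in~\cite[Corollary~3.3.2]{bgs}, it follows that $\Ext$-groups in $\sP^A$ can be computed in $\sD^A$. On $\Fl$ there are similar objects $\DFl^A_w$, $\NFl^A_w$, $\LFl^A_w$, for $w$ minimal in $W_Aw$.

Let $\Dsph$ be the $\cL^+G$-equivariant derived category of $\Gr$. The convolution $\star : \sD^A \times \Dsph \to \sD^A$ is t-exact~\cite[Lemma~2.3]{bgmrr}. For $\mu \in \bY_+$, let $j^\mu$ be the inclusion of the orbit $\Gr^\mu=\cL^+G \cdot L_\mu$. The category $\Psph$ is a rigid monoidal highest weight category, in which every object is a quotient of an object with a standard filtration. Its standard and costandard objects $\cI^\mu_!$ and $\cI^\mu_*$ are the $0$-th perverse cohomology objects of $j^\mu_!\ubk[\la 2\rho,\mu \ra]$ and $j^\mu_*\ubk[\la 2\rho,\mu \ra]$. The cone of $j^\mu_!\ubk[\la 2\rho,\mu \ra] \to \cI^\mu_!$ lies in perverse degrees $\leq -2$, so
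\begin{equation}
\label{eqn:stalk-bound}
\cI^\mu_!|_{\Gr^\nu} \text{ lies in degrees } \leq -\la 2\rho,\nu \ra-2 \quad \text{for $\nu \in \bY_+ \smallsetminus \{\mu\}$.}
\end{equation}
Inversion in $\cL G$ induces an autoequivalence $\mathrm{sw}$ of $\Dsph$, which sends $\cI_!^\mu$ to $\cI_!^{\mu^*}$.

Let $\mathrm{S}_\xi$ and $\mathrm{T}_\xi$ be the orbits of $L_\xi$ under the loop groups of the positive and negative maximal unipotent subgroups. By~\cite[Theorem~3.2]{mv}, they meet $\Gr^\lambda$ only if $\lambda-\xi$ is a sum of positive coroots, and
\begin{equation}
\label{eqn:MV}
\dim(\mathrm{T}_\xi \cap \Gr^\lambda) \leq \la \rho,\lambda-\xi \ra.
\end{equation}

We will use the main result of~\cite{bgmrr} in the following form.

\begin{thm}[{\cite[Theorem~3.9]{bgmrr}}]
\label{thm:bgmrr}
We have $\Delta^S_{y_\circ}=\LGr^S_{y_\circ}=\nabla^S_{y_\circ}$, and $\Phi_{y_\circ,S} : \Psph \to \sP^S$ is an equivalence.
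\end{thm}

\subsection{Averaging functors}
\label{ss:averaging}

There is a functor $\Av^A_\psi : \sD^\varnothing \to \sD^A$, with left adjoint $\Av^A_!$ and right adjoint $\Av^A_*$, and similarly on $\Fl$. These functors commute with convolution on the right, and by~\cite[Lemmas~3.2--3.4]{ar1} they are t-exact and have the following properties.
\begin{itemize}
\item
For $w \in \AWS$ and $v \in W_A$, $\Av^A_\psi$ sends $\Delta_{vw}$, $\nabla_{vw}$ and $\LGr_w$ to $\Delta^A_w$, $\nabla^A_w$ and $\LGr^A_w$. It kills all other standard, costandard and simple objects. The same holds on $\Fl$, with $\AWS$ replaced by the set of elements $w$ minimal in $W_Aw$.
\item
Setting $\Xi_A=\Av^A_!(\DFl^A_e)$, we have $\Av^A_!\Av^A_\psi(\Delta_w) \cong \Xi_A \star^I \Delta_w$, where $\star^I$ is convolution over $I$.
\end{itemize}

\begin{lem}
\label{lem:Xi}
If $A' \subset A$, there is a surjection $\Xi_A \to \Xi_{A'}$ whose kernel has a filtration with subquotients $\DFl_v$ for $v \in W_A \smallsetminus W_{A'}$.
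\end{lem}

\begin{proof}
The perverse sheaf $\Xi_A$ is supported on $P_A/I$. Let $v \in W_A$. By adjunction, $\Hom(\Xi_A,\LFl_v[n])$ is $\bk$ if $(v,n)=(e,0)$, and is $0$ otherwise. Likewise $\Hom(\Xi_A,\NFl_v[n])$ is $\bk$ if $n=0$, and is $0$ otherwise. So $\Xi_A$ is the projective cover of $\LFl_e$ among $I_\unip$-equivariant perverse sheaves on $P_A/I$, and it has a standard filtration in which each $\DFl_v$ occurs once.

Let $i : P_{A'}/I \to P_A/I$ be the closed embedding. Then $i^*\Xi_A$ is an iterated extension of the $\DFl_v$ with $v \in W_{A'}$, hence perverse. By adjunction it is the projective cover of $\LFl_e$ on $P_{A'}/I$, that is, $\Xi_{A'}$. The map $\Xi_A \to i_*i^*\Xi_A$ has the required properties.
\end{proof}

\begin{lem}
\label{lem:Av-factors}
For $w \in \AWS$, the perverse sheaf $\Av^A_*(\LGr^A_w)$ is supported on $\overline{\Gr_{w_Aw}}$, and has $\LGr_{vw}$ as a composition factor for every $v \in W_A$.
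\end{lem}

\begin{proof}
Computing $\Hom(\Delta_{w'},\Av^A_*(\nabla^A_w)[n])$ by adjunction, we see that $\Av^A_*(\nabla^A_w)$ has a filtration with subquotients $\nabla_{vw}$ for $v \in W_A$. This proves the claim about supports, and shows that each $\LGr_{vw}$ occurs in $\Av^A_*(\nabla^A_w)$. The composition factors of $\nabla^A_w/\LGr^A_w$ are of the form $\LGr^A_{w'}$ with $w'<w$. For such $w'$, the object $\Av^A_*(\LGr^A_{w'})$ is supported on $\overline{\Gr_{w_Aw'}}$. It does not involve $\LGr_{vw}$, because $vw \leq w_Aw'$ would imply $w \leq w'$.
\end{proof}

\subsection{Stalks of convolution products}
\label{ss:stalks}

Let $y \in \AWres$, and set $X^A_y=\dot y^{-1}\Gr^A_y$. This is the orbit of $L_0$ under $\dot y^{-1}I^A_\unip\dot y$, a group which contains $U_a$ if and only if $a<0$ on $\fA_{w_Ay}$. Fix a total order on $\fR_+ \times \Z$. Multiplication and the action on $L_0$ give an isomorphism
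\[
\prod_{(\beta,n) \in \sH(w_Ay)} U_{n-\beta} \xrightarrow{\sim} X^A_y.
\]
In particular $X^A_y \subset \mathrm{T}_0$. We obtain coordinates $x_{\beta,n}$ on $X^A_y$. They are eigenvectors for $T \times \Gm$, where $\Gm$ acts by loop rotation, and their weights are pairwise nonproportional. In these coordinates, the local system that defines $\Delta^A_y$ becomes $\cX^A_y:=(\psi^A_y)^*\mathrm{AS}$, where
\begin{equation}
\label{eqn:character}
\psi^A_y=\sum_{s \in A} c_s \, x_{\beta_s,n_s} \qquad \text{for some $c_s \in \F^\times$.}
\end{equation}

For $\cF \in \Dsph$ and $\eta \in \bY$, let $\cF^\eta$ be the pullback of $\mathrm{sw}(\cF)$ to $X^A_y$ along $x \mapsto z^{-\eta}x$. Its stalk at $gL_0$ is the stalk of $\cF$ at $g^{-1}L_\eta$. By base change,
\begin{equation}
\label{eqn:stalk}
(\Delta^A_y \star \cF)_{\dot yL_\eta} \cong R\Gamma_c(X^A_y,\cX^A_y \otimes \cF^\eta)[\ell(w_Ay)].
\end{equation}
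Taking $\eta=0$ and using~\eqref{eqn:hom-stalk}, we find that
\begin{equation}
\label{eqn:hom-Hc}
\Hom(\Delta^A_y \star \cI^\mu_!,\nabla^A_y[i]) \cong \coH^{-i}_c(X^A_y,\cX^A_y \otimes \cI_!^{\mu^*})^*.
\end{equation}

\begin{lem}
\label{lem:top-degrees}
Let $Z \subset \mathrm{T}_0$ be a locally closed subvariety, let $\cE$ be a local system on $Z$, and let $\mu \in \bY_+$. The natural map
\[
\coH_c^{i+\la 2\rho,\mu \ra}(Z \cap \Gr^\mu,\cE) \to \coH^i_c(Z,\cE \otimes \cI^\mu_!)
\]
is bijective for $i=0$ and surjective for $i=-1$.
\end{lem}

\begin{proof}
By~\eqref{eqn:stalk-bound} and~\eqref{eqn:MV}, for $\nu \neq \mu$ the complex $R\Gamma_c(Z \cap \Gr^\nu,\cE \otimes \cI^\mu_!)$ lies in degrees $\leq -2$. The claim follows from the long exact sequence for the open subset $Z \cap \Gr^\mu$ of $Z \cap \overline{\Gr^\mu}$.
\end{proof}

The following criterion will be used in Sections~\ref{sec:higher} and~\ref{sec:flag}.

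\begin{lem}
\label{lem:detection}
Let $c : \cF \to \cF'$ be a morphism in $\Dsph$, let $\eta \in \bY$, and let $i \in \Z$. Assume that $c$ is nonzero on $\coH^i(\cF_{L_\eta})$, and that
\[
\coH_c^{i+1}(X^A_y \smallsetminus \{L_0\},\cX^A_y \otimes \cF^\eta)=0.
\]
Then $\LGr^A_y \star c \neq 0$.
\end{lem}

\begin{proof}
Restricting to the point $[\dot y : L_\eta]$ in the fiber of the convolution map over $\dot yL_\eta$ defines a morphism
\[
r_{\cG,\cF} : (\cG \star \cF)_{\dot yL_\eta} \to \cG_{\dot yL_0} \otimes \cF_{L_\eta},
\]
natural in $\cG \in \sD^A$ and $\cF$. For $\cG=\Delta^A_y$, it corresponds under~\eqref{eqn:stalk} to restriction to $L_0 \in X^A_y$. By our assumption it is then surjective on cohomology in degree $i-\ell(w_Ay)$. The map $\Delta^A_y \to \LGr^A_y$ is an isomorphism at $\dot yL_0$, so the same holds for $\cG=\LGr^A_y$. For this $\cG$, the map $r_{\cG,\cF'} \circ (\cG \star c)=(\mathrm{id} \otimes c) \circ r_{\cG,\cF}$ is therefore nonzero.
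\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Extensions of degree one}
\label{sec:ext1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Statement}

We will deduce Theorem~\ref{thm:serre} from the following vanishing result.

\begin{thm}
\label{thm:vanishing}
For any finitary $A \subset S_\aff$, any $y \in \AWres$ and any $\mu \in \bY_+$ we have
\[
\Hom(\Delta^A_y \star \cI^\mu_!,\nabla^A_y[1])=0.
\]
\end{thm}

For $A=\varnothing$ this is contained in~\cite[Lemma~4.9]{ar1}, where it is proved by a dimension count. In general there are cancellations between the strata of $\overline{\Gr^\mu}$, as the example in~\cite[\S 4.6]{ar1} shows.

\subsection{Preliminaries}

The next statement does not involve Whittaker conditions or restricted elements.

\begin{prop}
\label{prop:distance}
For any $x,w \in \WS$ and $\cF \in \Psph$ we have
\[
\Hom(\Delta_x \star \cF,\nabla_w[i])=0 \qquad \text{if $i<\ell(\bar x^{-1}\bar w)$.}
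\]
\end{prop}

\begin{proof}
In $\Dsph$, the object $\cF$ is an iterated extension of objects $j^\mu_!\ubk[\la 2\rho,\mu \ra+n]$ with $n \geq 0$. So it suffices to prove the vanishing with $\cF$ replaced by $j^\mu_!\ubk[\la 2\rho,\mu \ra]$. Let $Z$ be the fiber over $\dot wL_0$ of the convolution map $\Gr_x \mathbin{\widetilde{\times}} \Gr^\mu \to \Gr$, and set $N=\ell(x)+\la 2\rho,\mu \ra-\ell(w)$. By~\eqref{eqn:hom-stalk} and base change, our $\Hom$-space is dual to $\coH_c^{N-i}(Z,\bk)$. It is therefore enough to show that
\begin{equation}
\label{eqn:dimension}
2\dim(Z) \leq N-\ell(\bar x^{-1}\bar w).
\end{equation}

Choose a split form of $(G,B,T)$ over $\F_p$, and let $q$ be a power of $p$. By~\cite{im}, the specialization of $\mathcal{H}$ at $\sv=q^{-1/2}$ is the Iwahori--Hecke algebra over $\F_q(\!(z)\!)$, with $H_x$ corresponding to $\sv^{\ell(x)}\mathbf{1}_{I\dot xI}$. The specialization of $\cM$ is the module of finitely supported $I(\F_q)$-invariant functions on $\Gr(\F_q)$. Here $M_w$ corresponds to $\sv^{\ell(w)}\mathbf{1}_{\Gr_w}$, and $\phi_\mu$ to $\sv^{\la 2\rho,\mu \ra}\mathbf{1}_{\Gr^\mu}$. Since $I\dot xI/I \to \Gr_x$ is an isomorphism, the coefficient of $M_w$ in $H_x\phi_\mu$ specializes to $q^{-N/2} \cdot \#Z(\F_q)$. Proposition~\ref{prop:hecke} now gives
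\[
\#Z(\F_q)=O\bigl(q^{(N-\ell(\bar x^{-1}\bar w))/2}\bigr)
\]
as $q \to \infty$, and~\eqref{eqn:dimension} follows from the Lang--Weil estimates.
\end{proof}

\subsection{Proof in case \texorpdfstring{$A=A_y$}{A=Ay}}
\label{ss:special}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing} when $A=A_y$]
The case $\mu=0$ is clear, so we assume that $\mu \neq 0$. Write $X=X^A_y$ and $X_\circ=X^S_{y_\circ}$.

\textit{Step 1. Comparison of characters.} By~\eqref{eqn:H-inclusion}, $X$ is a coordinate subspace of $X_\circ$. By~\eqref{eqn:H-y} and Lemma~\ref{lem:walls}\eqref{it:walls-1}, for $\alpha \in \fRs$ the coordinate $x_{\alpha,1}$ vanishes on $X$ unless $\alpha=\beta_s$ for some $s \in A$. Since $A=A_y$, formula~\eqref{eqn:character} shows that $\psi^A_y$ is the restriction to $X$ of a function
\[
\psi=\sum_{\alpha \in \fRs} c_\alpha \, x_{\alpha,1} \qquad \text{with all $c_\alpha \neq 0$.}
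\]
The function $\psi^S_{y_\circ}$ is also of this form, and $T$ permutes such functions transitively.

Set $\cG=\psi^*\mathrm{AS} \otimes \cI_!^{\mu^*}|_{X_\circ}$. Since $\cI_!^{\mu^*}$ is $T$-equivariant, we can compute $\coH^\bullet_c(X_\circ,\cG)$ with $\psi$ replaced by $\psi^S_{y_\circ}$. By~\eqref{eqn:hom-Hc} and Theorem~\ref{thm:bgmrr} we obtain
\begin{equation}
\label{eqn:CS}
\coH_c^{-i}(X_\circ,\cG)^* \cong \Ext^i_{\Psph}(\cI^\mu_!,\cI^0_*)=0 \qquad \text{for $i=0,1$.}
\end{equation}

\textit{Step 2. For any open subset $Z \subset X_\circ$ we have $\coH^0_c(Z,\cG)=0$.} By~\eqref{eqn:CS} it suffices to show that $\coH^0_c(Z,\cG) \to \coH^0_c(X_\circ,\cG)$ is injective. Let $d=\la \rho,\mu \ra$. Lemma~\ref{lem:top-degrees} identifies this map with
\[
\coH_c^{2d}(Z \cap \Gr^{\mu^*},\psi^*\mathrm{AS}) \to \coH_c^{2d}(X_\circ \cap \Gr^{\mu^*},\psi^*\mathrm{AS}).
\]
Both varieties have dimension at most $d$, by~\eqref{eqn:MV}. So each side is a direct sum, indexed by the irreducible components of dimension $d$, of the coinvariants of the generic monodromy of $\psi^*\mathrm{AS}$. The map is the inclusion of the summands attached to the components that meet $Z$.

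\textit{Step 3. Conclusion.} In the exact sequence
\[
\coH_c^{-1}(X_\circ,\cG) \to \coH_c^{-1}(X,\cG) \to \coH^0_c(X_\circ \smallsetminus X,\cG),
\]
the outer terms vanish by~\eqref{eqn:CS} and Step~2. By~\eqref{eqn:hom-Hc}, the middle term is dual to the space we are considering.
\end{proof}

\subsection{Proofs for general \texorpdfstring{$A$}{A}}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
Let $A'=A_y$. Then $y \in {}^{A'}\Wres$ and $(A')_y=A'$, so the theorem holds for $(A',y)$ by~\S\ref{ss:special}. For $\cG$ an $I_\unip$-equivariant complex on $\Fl$, set
\[
E(\cG)=\Hom(\cG \star^I \Delta_y \star \cI^\mu_!,\nabla_y[1]).
\]
By~\S\ref{ss:averaging} we have
\[
\Hom(\Delta^A_y \star \cI^\mu_!,\nabla^A_y[1]) \cong \Hom\bigl(\Av^A_\psi(\Delta_y \star \cI^\mu_!),\Av^A_\psi(\nabla_y)[1]\bigr) \cong E(\Xi_A),
\]
and similarly for $A'$. Thus $E(\Xi_{A'})=0$. In view of Lemma~\ref{lem:Xi}, it remains to show that $E(\DFl_v)=0$ for $v \in W_A \smallsetminus W_{A'}$.

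Since $y \in \AWS$ we have $\DFl_v \star^I \Delta_y \cong \Delta_{vy}$. By Lemma~\ref{lem:walls}\eqref{it:walls-2}, applied to $v^{-1}$, the element $(\overline{vy})^{-1}\bar y$ has length at least $2$. Hence $E(\DFl_v)=0$ by Proposition~\ref{prop:distance}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serre}]
Write $\LGr$, $\Delta$, $\nabla$ and $\Phi$ for $\LGr^A_y$, $\Delta^A_y$, $\nabla^A_y$ and $\Phi_{y,A}$.

\textit{Step 1. For any $\mu \in \bY_+$ we have $\Ext^1(\LGr \star \cI^\mu_!,\LGr)=0$.} Call $\bar w \in W$ the \emph{type} of the simple object $\LGr^A_w$. By Theorem~\ref{thm:AR}, for $w \in \AWS$ and $\cF \in \Psph$, all composition factors of $\LGr^A_w \star \cF$ have type $\bar w$.

Let $\mathcal{R}=\ker(\Delta \to \LGr)$ and $\mathcal{C}=\nabla/\LGr$. The composition factors of these objects have labels of length less than $\ell(y)$. By Lemma~\ref{lem:basic}\eqref{it:linear-part}, none of them has type $\bar y$. It follows that $\Hom(\LGr \star \cI^\mu_!,\mathcal{C})=0$. It also follows that $\mathcal{R} \star \cI^\mu_!$ does not have the socle $\LGr$ of $\nabla$ as a composition factor, so that $\Hom(\mathcal{R} \star \cI^\mu_!,\nabla)=0$. The long exact sequences then provide injections
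\[
\Ext^1(\LGr \star \cI^\mu_!,\LGr) \hookrightarrow \Ext^1(\LGr \star \cI^\mu_!,\nabla) \hookrightarrow \Ext^1(\Delta \star \cI^\mu_!,\nabla).
\]
The last group vanishes by Theorem~\ref{thm:vanishing}.

\textit{Step 2. The map~\eqref{eqn:ext-map} is bijective for $n=1$.} By rigidity we can replace $(\cF,\cG)$ by $(\cF \star \cG^\vee,\IC^0)$, and so assume that $\cG=\IC^0$. Choose an exact sequence $0 \to \cF' \to \mathcal{P} \to \cF \to 0$ where $\mathcal{P}$ has a standard filtration. Then $\Ext^1(\mathcal{P},\IC^0)=0$, and $\Ext^1(\Phi(\mathcal{P}),\LGr)=0$ by Step~1. So the two sides of~\eqref{eqn:ext-map} are the cokernels of
\[
\Hom(\mathcal{P},\IC^0) \to \Hom(\cF',\IC^0) \quad \text{and} \quad \Hom(\Phi(\mathcal{P}),\LGr) \to \Hom(\Phi(\cF'),\LGr).
\]
These two maps are identified by $\Phi$, which is fully faithful.

\textit{Step 3. Conclusion.} By Step~2, the essential image of $\Phi$ is closed under extensions. It contains the simple objects of $\sC_{y,A}$, so it is all of $\sC_{y,A}$.
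\end{proof}

\subsection{An example}

Let $G$ be adjoint of type $B_2$, with long simple root $\alpha_1$ and short simple root $\alpha_2$. Let $f$ be the point where $\alpha_1=1$ and $\alpha_2=\frac12$. It lies on the two hyperplanes $(\alpha_1,1)$ and $(\alpha_1+2\alpha_2,2)$, and arises from a pair $(A,y)$ with $W_A$ of type $A_1 \times A_1$ and $\ell(y)=2$. The element $y$ is minimal in $\AWS$, but $w_Ay$ is not restricted. So in positive characteristic this case of the conjecture is not among those recalled in~\S\ref{ss:intro-conj}. Here $A_y$ has one element, and both parts of the proof of Theorem~\ref{thm:vanishing} are used. The first hyperplane is treated in~\S\ref{ss:special}. The second is removed by Proposition~\ref{prop:distance}, the two relevant elements of $W$ having lengths $3$ and $4$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher extensions}
\label{sec:higher}
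%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Construction of a left inverse}

For $s \in S_\aff$, let $\xi_s=\Av^{\{s\}}_* \circ \Av^{\{s\}}_\psi$, an exact endofunctor of $\sP^\varnothing$. Suppose that $w$ and $sw$ lie in $\WS$ and that $sw>w$. If $\cG$ is supported on $\overline{\Gr_w}$, then $\xi_s(\cG)$ is supported on $P_{\{s\}} \cdot \overline{\Gr_w}=\overline{\Gr_{sw}}$. If $\cG$ has $\LGr_w$ as a composition factor, then $\xi_s(\cG)$ has $\LGr_{sw}$ as a composition factor, by Lemma~\ref{lem:Av-factors}. For $\omega \in \Omega$, let $\tau_\omega$ be the autoequivalence of $\sP^\varnothing$ given by translation by $\dot\omega$. It sends $\LGr_w$ to $\LGr_{\omega w}$.

\begin{proof}[Proof of Theorem~\ref{thm:higher}\eqref{it:split}]
Let $y_1$ and $x$ be as in Lemma~\ref{lem:to-Steinberg}, and choose a reduced expression $x=\omega s_1 \cdots s_r$. The functor
\[
\Theta=\Av^S_\psi \circ \tau_\omega \circ \xi_{s_1} \circ \cdots \circ \xi_{s_r} \circ \Av^A_* : \sP^A \to \sP^S
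\]
is exact, and commutes with convolution on the right.

By Lemma~\ref{lem:Av-factors}, $\Av^A_*(\LGr^A_y)$ is supported on $\overline{\Gr_{w_Ay}}$ and has $\LGr_{y_1}$ as a composition factor. Lengths add in the products $xy_1$ and $xw_Ay$, which both lie in $Wy_\circ \subset \WS$. By~\eqref{eqn:lengths-add}, all the partial products $s_i \cdots s_ry_1$ and $s_i \cdots s_rw_Ay$ then lie in $\WS$. The remarks above show that
\[
\tau_\omega \xi_{s_1} \cdots \xi_{s_r} \Av^A_*(\LGr^A_y)
\]
has $\LGr_{y_\circ}$ as a composition factor, and is supported on $\overline{\Gr_{xw_Ay}} \subset \overline{\Gr^\varsigma}$.

The only $w \in {}^S\WS$ with $\Gr_w \subset \overline{\Gr^\varsigma}$ is $y_\circ$. Hence $\Theta(\LGr^A_y)$ is nonzero, and all its composition factors are isomorphic to $\LGr^S_{y_\circ}$. This simple object has no self-extensions, so $\Theta(\LGr^A_y) \cong (\LGr^S_{y_\circ})^{\oplus m}$ for some $m \geq 1$. Therefore
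\[
\Theta \circ \Phi_{y,A} \cong (\Phi_{y_\circ,S})^{\oplus m}.
\]
Given a class in the target of~\eqref{eqn:ext-map}, apply $\Theta$, take the $(1,1)$-entry of the resulting matrix, and apply the inverse of the equivalence $\Phi_{y_\circ,S}$. This defines a natural left inverse.
\end{proof}

\subsection{Extensions of degree two}

\begin{lem}
\label{lem:class}
Let $\mu,\nu \in \bY_+$ be such that $\mu-\nu$ is a simple coroot. There is a morphism $c : \cI^\mu_! \to \cI^\nu_*[2]$ in $\Dsph$ which is nonzero on the cohomology in degree $-\la 2\rho,\mu \ra$ of the stalks along $\Gr^\nu$.
\end{lem}

\begin{proof}
Set $n=\la 2\rho,\mu \ra=\la 2\rho,\nu \ra+2$, and $Y=\overline{\Gr^\mu}$. The complement of $\Gr^\mu$ in $Y$ has codimension at least $2$. So $\ubk_Y[n]$, which lies in perverse degrees $\leq 0$, has $\cI^\mu_!$ as its $0$-th perverse cohomology object. The adjunction map thus factors as
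\[
\ubk_Y[n] \to \cI^\mu_! \to j^\mu_*\ubk[n].
\]
This composition is injective on cohomology sheaves in degree $-n$. Hence the cohomology sheaf of $\cI^\mu_!|_{\Gr^\nu}$ in degree $-n$ is nonzero. It is constant by equivariance, and it is the top cohomology sheaf by~\eqref{eqn:stalk-bound}. By adjunction we obtain a morphism $c' : \cI^\mu_! \to j^\nu_*\ubk[n]$ which is nonzero on it.

The cone of $\cI^\nu_*[2] \to j^\nu_*\ubk[n]$ is supported on $\overline{\Gr^\nu}$ and lies in perverse degrees $\geq -1$. The restriction of $\cI^\mu_!$ to $\overline{\Gr^\nu}$ lies in perverse degrees $\leq -2$. So there is no nonzero morphism from $\cI^\mu_!$ to this cone, and $c'$ lifts to a morphism $c$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}\eqref{it:sharp}]
Assume~(c). Then $\AWS=\omega \cdot {}^S\WS$, and all the elements of this set have the same image in $W$. By Lemma~\ref{lem:basic}\eqref{it:linear-part} we have $\sC_{y,A}=\sP^A$, and Theorem~\ref{thm:serre} gives~(b). It is clear that~(b) implies~(a).

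Now assume that~(c) fails. By Lemma~\ref{lem:walls}\eqref{it:walls-3} and~\eqref{eqn:H-y}, there exists $\alpha \in \fRs$ with $(\alpha,1) \notin \sH(w_Ay)$. Let $\kappa=3\varsigma$, so that $\kappa$ and $\kappa+\alpha^\vee$ are dominant. Set
\[
\nu=\kappa^*, \qquad \mu=(\kappa+\alpha^\vee)^*, \qquad \eta=-\kappa,
\]
and note that $L_\eta \in \Gr^\nu$. The complex $(\cI^\mu_!)^\eta$ of~\S\ref{ss:stalks} is supported on
\[
Z=\{x \in X^A_y \mid z^\kappa x \in \overline{\Gr^{\kappa+\alpha^\vee}}\}.
\]

We claim that $Z=\{L_0\}$. Since $z^\kappa Z \subset \mathrm{T}_\kappa$, we have $\dim(Z) \leq 1$ by~\eqref{eqn:MV}. Moreover $Z$ is stable under $T \times \Gm$, and a point with two nonzero coordinates has an orbit of dimension at least $2$. So $Z$ is contained in the union of the coordinate axes. A computation in $\mathrm{SL}_2$ shows that a nonzero point $x$ on the axis labeled by $(\beta,n)$ lies in $\mathrm{S}_{n\beta^\vee}$. If $x \in Z$, then $\mathrm{S}_{\kappa+n\beta^\vee}$ meets $\overline{\Gr^{\kappa+\alpha^\vee}}$, so $\alpha^\vee-n\beta^\vee$ is a sum of positive coroots. This forces $(\beta,n)=(\alpha,1)$, which is excluded. The claim follows.

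Lemma~\ref{lem:detection} therefore applies to the morphism $c$ of Lemma~\ref{lem:class}, and shows that
\[
\Ext^2_{\sP^A}(\LGr^A_y \star \cI^\mu_!,\LGr^A_y \star \cI^\nu_*) \neq 0.
\]
Since $\Ext^2_{\Psph}(\cI^\mu_!,\cI^\nu_*)=0$, condition~(a) fails.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Steinberg formula on the affine flag variety}
\label{sec:flag}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Preliminaries}

Fix $x \in \Wres$, and let $d=\dim(G/B)$. Inversion in $\cL G$ induces an equivalence $\Db_{\cL^+G}(\Fl,\bk) \cong \Db_I(\Gr,\bk)$, which reverses the order of convolution and sends $\LFl_{w_\circ x^{-1}}$ to $\LGr_x[d]$.

We will use the standard rigidity property of Hecke categories: since $\Gr$ and $\Fl$ are ind-proper, a convolution kernel has duals, obtained up to shift by inversion and Verdier duality. In our case it says that $(-) \star^I \LGr_x[d]$ is left adjoint to $\Psi_x$, with counit induced by a morphism
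\[
\epsilon : \cK:=\LFl_{w_\circ x^{-1}} \star^I \LGr_x[d] \to \IC^0
\]
in $\Dsph$. Thus, for $\cG,\cG'$ both in $\sD^A$ or both in $\Dsph$, we have
\begin{equation}
\label{eqn:adjunction}
\Hom(\Psi_x(\cG),\Psi_x(\cG')) \cong \Hom(\cG \star \cK,\cG'),
\end{equation}
and the map induced by $\Psi_x$ on morphisms becomes composition with $\cG \star \epsilon$. Complete $\epsilon$ to a distinguished triangle $\cK' \to \cK \to \IC^0 \to \cK'[1]$.

\begin{lem}
\label{lem:kernel}
The complex $\cK'$ lies in perverse degrees $\leq -2$.
\end{lem}

\begin{proof}
The top perverse cohomology object of a nonzero complex has a nonzero map to some $\cI^\mu_*$. So it suffices to show that $\Hom(\cK',\cI^\mu_*[i])=0$ for all $\mu \in \bY_+$ and $i \leq 1$. This will follow if the map
\[
\Hom(\IC^0,\cI^\mu_*[i]) \to \Hom(\cK,\cI^\mu_*[i])
\]
is bijective for $i \leq 1$ and injective for $i=2$. By~\eqref{eqn:adjunction}, inversion and Verdier duality, it is equivalent to prove the same properties, for all $\mu \in \bY_+$, for the map
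\begin{equation}
\label{eqn:equivariant-map}
\Hom_{\Dsph}(\cI^\mu_!,\IC^0[i]) \to \Hom_{\Db_I(\Gr,\bk)}(\LGr_x \star \cI^\mu_!,\LGr_x[i]).
\end{equation}

The forgetful functor from $I$-equivariant perverse sheaves to $\sP^\varnothing$ is exact and fully faithful, hence injective on $\Ext^1$. So~\eqref{eqn:equivariant-map} is bijective for $i \leq 0$ by Theorem~\ref{thm:AR}, and both sides vanish for $i=1$ by Theorem~\ref{thm:serre}.

Now let $i=2$, and assume that $\mu \neq 0$. By~\eqref{eqn:stalk-bound}, the stalk of $\cI^\mu_!$ at $L_0$ lies in degrees $\leq -2$. A nonzero morphism $c : \cI^\mu_! \to \IC^0[2]$ is therefore nonzero on the cohomology of this stalk in degree $-2$. The variety $X^\varnothing_x \cap \Gr^{\mu^*}$ is the fiber over $\dot xL_0$ of $\Gr_x \mathbin{\widetilde{\times}} \Gr^\mu \to \Gr$. By~\cite[Lemma~4.7]{ar1}, since $x$ is restricted and $\mu \neq 0$, it has dimension less than $\la \rho,\mu \ra$. This number is an integer if the variety is nonempty, so Lemma~\ref{lem:top-degrees} gives
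\[
\coH_c^{-1}(X^\varnothing_x \smallsetminus \{L_0\},\cI_!^{\mu^*})=0.
\]
By Lemma~\ref{lem:detection}, $\LGr_x \star c \neq 0$.

Finally, let $i=2$ and $\mu=0$. Composing~\eqref{eqn:equivariant-map} with restriction to the $T$-fixed point $\dot xL_0$, we obtain the restriction map $\coH^2_G(\mathrm{pt},\bk) \to \coH^2_T(\mathrm{pt},\bk)$, up to the action of an element of $W$. This map is injective by the Leray spectral sequence, because $\coH^1(G/B,\bk)=0$.
\end{proof}

\subsection{Proof of the formula}

\begin{proof}[Proof of Theorem~\ref{thm:flag}]
Let $\cG,\cG' \in \sP^A$. By Lemma~\ref{lem:kernel} and t-exactness of convolution, $\cG \star \cK'$ lies in perverse degrees $\leq -2$. In view of~\eqref{eqn:adjunction}, $\Psi_x$ induces isomorphisms
\begin{equation}
\label{eqn:Psi-hom}
\Hom(\cG,\cG'[i]) \xrightarrow{\sim} \Hom(\Psi_x(\cG),\Psi_x(\cG')[i]) \qquad \text{for $i \leq 1$.}
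\end{equation}

We first take $A=\varnothing$, and consider $\cE=\Psi_x(\LGr_w)$ for $w \in \WS$. This complex is nonzero by~\eqref{eqn:Psi-hom}, and Verdier self-dual. Let $n \geq 0$ be the largest degree in which it has nonzero perverse cohomology, and let $\LFl$ be a simple quotient of this cohomology object. Composing $\cE \to \LFl[-n]$ with a shift of the dual morphism $\LFl[n] \to \cE$, we obtain a morphism $\cE \to \cE[-2n]$. It is nonzero on perverse cohomology in degree $n$, so $n=0$ by~\eqref{eqn:Psi-hom}. Hence $\cE$ is perverse, and has a nonzero endomorphism which factors through $\LFl$. Since $\mathrm{End}(\cE)=\bk$, it follows that $\cE \cong \LFl$.

By Lemma~\ref{lem:basic}\eqref{it:two-sided-length}, the convolution map $\overline{\Gr_w} \mathbin{\widetilde{\times}} \overline{\Fl_{w_\circ x^{-1}}} \to \Fl$ is birational onto $\overline{\Fl_{ww_\circ x^{-1}}}$, where $\Fl_v=I\dot vI/I$. This variety is therefore the support of $\cE$, and $\cE \cong \LFl_{ww_\circ x^{-1}}$.

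For general $A$ and $w \in \AWS$, we deduce that
\[
\Psi_x(\LGr^A_w) \cong \Av^A_\psi(\Psi_x(\LGr_w)) \cong \Av^A_\psi(\LFl_{ww_\circ x^{-1}}).
\]
This object is nonzero by~\eqref{eqn:Psi-hom}, so it is $\LFl^A_{ww_\circ x^{-1}}$ by~\S\ref{ss:averaging}. Thus $\Psi_x$ sends simple objects to simple objects, and restricts to an exact functor $\sP^A \to \sP^A_\Fl$. By~\eqref{eqn:Psi-hom} this functor is fully faithful and bijective on $\Ext^1$. Its essential image is therefore the Serre subcategory generated by the objects $\LFl^A_{ww_\circ x^{-1}}$ with $w \in \AWS$. The last assertion of the theorem follows by combining this with Theorems~\ref{thm:AR} and~\ref{thm:serre}.
\end{proof}

\begin{thebibliography}{ABBGM}

\bibitem[AR1]{ar1}
P.~Achar and S.~Riche, \emph{A geometric Steinberg formula}, arXiv:2109.11980.

\bibitem[AR2]{ar2}
P.~Achar and S.~Riche, \emph{A geometric model for blocks of Frobenius kernels}, arXiv:2203.03530.

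\bibitem[An]{andersen}
H.~H.~Andersen, \emph{Extensions of modules for algebraic groups}, Amer. J. Math. \textbf{106} (1984), 489--504.

\bibitem[ABBGM]{abbgm}
S.~Arkhipov, R.~Bezrukavnikov, A.~Braverman, D.~Gaitsgory, and I.~Mirkovi\'c, \emph{Modules over the small quantum group and semi-infinite flag manifold}, Transform. Groups \textbf{10} (2005), 279--362.

\bibitem[BGS]{bgs}
A.~Beilinson, V.~Ginzburg, and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BGMRR]{bgmrr}
R.~Bezrukavnikov, D.~Gaitsgory, I.~Mirkovi\'c, S.~Riche, and L.~Rider, \emph{An Iwahori--Whittaker model for the Satake category}, J. \'Ec. polytech. Math. \textbf{6} (2019), 707--735.

\bibitem[BR]{br}
R.~Bezrukavnikov and S.~Riche, \emph{On two modular geometric realizations of an affine Hecke algebra}, arXiv:2402.08281.

\bibitem[Bl]{blasiak}
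J.~Blasiak, \emph{A factorization theorem for affine Kazhdan--Lusztig basis elements}, arXiv:0908.0340.

\bibitem[IM]{im}
N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $\mathfrak{p}$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[Ja]{jantzen}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Math. Surveys Monogr. 107, Amer. Math. Soc., 2003.

\bibitem[LR]{lr}
M.~Lanini and A.~Ram, \emph{The Steinberg--Lusztig tensor product theorem, Casselman--Shalika and LLT polynomials}, arXiv:1804.03710.

\bibitem[LT]{lt}
B.~Leclerc and J.-Y.~Thibon, \emph{Littlewood--Richardson coefficients and Kazhdan--Lusztig polynomials}, Adv. Stud. Pure Math. \textbf{28} (2000), 155--220.

\bibitem[Lu]{lusztig}
G.~Lusztig, \emph{Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. \textbf{2} (1989), 599--635.

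\bibitem[MV]{mv}
I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. \textbf{166} (2007), 95--143.

\bibitem[Sh]{shi}
J.-Y.~Shi, \emph{A two-sided cell in an affine Weyl group}, I, J. London Math. Soc. \textbf{36} (1987), 407--420; II, ibid. \textbf{37} (1988), 253--264.

\bibitem[Xi]{xi}
N.~Xi, \emph{The based ring of the lowest two-sided cell of an affine Weyl group}, J. Algebra \textbf{134} (1990), 356--368.

\end{thebibliography}

\end{document}
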